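# Supersymmetric KP Hierarchy: Completeness, Uniqueness and Locality of the Flows of Its Fermionic Reductions

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the flows of all fermionic reductions $SKP_{r/2,m/2}$ ($r$ odd) of the Manin–Radul super-KP hierarchy, allowing arbitrarily nested inverse derivatives. (i) We determine the full flow algebra. It follows that the modified fermionic flows of Aratyn, Nissimov and Pacheva are unique, and that no manifestly supersymmetric flow exists at any half-integer weight which they omit. (ii) We list all local flows. The model $SKP_{1/2,1/2}$ has local odd flows of every half-integer weight, $SKP_{3/2,1/2}$ has an exceptional local square root of its third even flow, and no other model has a local flow of half-integer weight above $1/2$. (iii) $SKP_{1/2,1/2}$, with its Darboux–Bäcklund orbit, is a bosonic hierarchy with superfield entries. No other fermionic reduction can be brought to such a form.

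## 1. Introduction

The Manin–Radul supersymmetric KP hierarchy (MR-SKP) [1] has both even and odd flows. Aratyn, Nissimov and Pacheva [2] used "ghost" symmetries to define its reductions $SKP_{r/2,m/2}$. For odd $r$ these reductions are not preserved by the original odd flows. The authors of [2] restored consistency by a nonlocal modification, and showed that the Darboux–Bäcklund (DB) orbit of $SKP_{1/2,1/2}$ is a lattice solved by ordinary Wronskians.

The modification was carried over to general $r,m$ in [3]. It gives odd flows $D_n$ only of the weights $r(2n-1)/2$. Nissimov and Pacheva [4] embedded these in a superloop algebra of symmetries. Lechtenfeld and Sorin [5] constructed an $N=2$ flow algebra for a close relative of $SKP_{1/2,1/2}$.

These are existence results. They do not say whether the modification is unique, whether the missing weights can be filled, or whether the nonlocality can be avoided. Nor do they say whether the purely bosonic form of the lattice in [2] persists for other reductions. The present paper answers these four questions for every odd $r$ and every $m$. The main results are Proposition 2, which lists all flows, and Proposition 4, which lists all local flows.

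We use the symbolic method for symmetries [6], perturbation series in exponentials [7], and the idea that resonances constrain an integrable system [8]. The new step is to compute the resonant residues of the series in closed form for all $r$ and $m$. This reduces both classifications to matrix algebra.

## 2. Background on Constrained MR-SKP Hierarchies

Put $\mathcal D=\partial_\theta+\theta\partial$ and $\mathcal Q=\partial_\theta-\theta\partial$, so that $\mathcal D^2=-\mathcal Q^2=\partial$ and $\{\mathcal D,\mathcal Q\}=0$. The projections $(\pm)$, the residue $\mathrm{Res}$ and the conjugation $*$ are those of [2]. Constants lie in a Grassmann algebra $\mathcal A$ with infinitely many generators. Odd flows are made even, when convenient, by multiplying them by an odd constant $\eta$.

Fix $r=2s+1$ and $m\ge1$. The Lax operator is

$$
L=\mathcal D^r+\sum_{j=0}^{r-1}v_j\mathcal D^j+\sum_{i=1}^m\Phi_i\mathcal D^{-1}\Psi_i=W\mathcal D^rW^{-1}. \tag{2.1}
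$$

Here $m_0\ge1$ of the pairs $(\Phi_i,\Psi_i)$ are bosonic and $m_1=m-m_0$ are fermionic; in [2], $m_0=m_1+1$. The dressing form imposes the relation $\mathcal Dv_{r-1}+2v_{r-2}=0$, where $v_{-1}=\mathrm{Res}\,L$. The independent superfields are therefore $\Phi_i,\Psi_i$ and, if $r\ge3$, the $r-1$ coefficients $v_j$ with $j\ne r-2$.

Let $P=(L^2)^{1/r}=W\partial W^{-1}$. The operator $W$ is found from $W_x=-P_-W$ by repeated use of $\partial^{-1}$. Write

$$
\begin{gathered}
W=1+\kappa\mathcal D^{-1}+\beta\mathcal D^{-2}+\cdots,\qquad P=\partial+g_1\mathcal D^{-1}+g_2\mathcal D^{-2}+\cdots,\\
W\mathcal DW^{-1}=\mathcal D+2\kappa+b_1\mathcal D^{-1}+f_1\mathcal D^{-2}+b_2\mathcal D^{-3}+\cdots .
\end{gathered}
$$

Comparing coefficients gives (cf. [4])

$$
b_1=-\mathcal D\kappa,\qquad g_1=\mathcal Db_1=-\kappa_x,\qquad g_2=2b_2-b_1^2+\mathcal Df_1=-\beta_x+\kappa\kappa_x. \tag{2.2}
$$

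The even flows $\partial/\partial t_n$ are

$$
\delta L=[B,L],\qquad \delta\Phi_i=B(\Phi_i),\qquad \delta\Psi_i=-B^*(\Psi_i), \tag{2.3}
$$

with $B=(P^n)_+$. As in [4], we keep them for all $n\ge1$.

**Definition.** Let $u$ denote the $\theta$-components of the independent superfields. A *flow* is a variation $\delta u=G_1(u)+G_2(u)+\cdots$ which commutes with $\partial/\partial t_2$. Each $G_d$ is a finite sum of terms of degree $d$, built from $u$ by products, $\partial$ and $\partial^{-1}$, and $G_1$ contains no $\partial^{-1}$. A flow is *local* if $\delta u$ is a polynomial in the components of $v_j,\Phi_i,\Psi_i$ and their $x$-derivatives.

Explicit dependence on $\theta$ is thus allowed, but not on $x$ or the times. We identify $G_d$ with its value on exponentials $e^{k_1x},\dots,e^{k_dx}$, using $\partial^{-1}e^{kx}=k^{-1}e^{kx}$. Two properties follow:

- $G_2$ has poles only at $k_1k_2(k_1+k_2)=0$.
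- The denominator of each term of $G_3$ involves only the $k_i$, their total sum, and at most one of the three sums $k_i+k_j$.

Let $M=\mathcal A[\theta]$ and $E=\mathrm{End}\,M$. Let $\mathfrak g=\mathrm{Mat}(m_0|m_1)\otimes\mathcal A$ act on the index $i$. We call multiples of its unit *scalars*. On $e^{yx}M$ the operators $\mathcal D,\mathcal Q$ become $\partial_\theta\pm\theta y$. We also set

$$
\Gamma=1-2\theta\partial_\theta,\qquad z_y=y^s\mathcal D,\qquad\text{so that}\qquad \Gamma\mathcal D=\mathcal Q,\quad z_y^2=y^r .
$$

We shall see that the linear part of a flow acts on $\Phi$ by $\delta\Phi=A(\partial)\Phi$. Here $A(y)$ is an even polynomial with values in the graded tensor product $E\otimes\mathfrak g$. We call it the *leading operator* of the flow.

Give $\partial$ the weight $1$, $\mathcal D$ the weight $1/2$, and $\Phi_i,\Psi_i$ the weight $(r+1)/4$. The $t_2$ flow is homogeneous, so the homogeneous parts of a flow are flows. In weight $d\in\mathbb Z$, respectively $n+\frac12$, one has

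$$
A=y^d(\alpha_0+\Gamma\alpha_3)\quad(d\ge0),\qquad A=y^n(\mathcal D\alpha_1+\mathcal Q\alpha_2)\quad(n\ge-1). \tag{2.4}
$$

The elements $\alpha_0,\alpha_3\in\mathfrak g$ are even, $\alpha_1,\alpha_2\in\mathfrak g$ are odd, and $\alpha_1+\alpha_2=0$ if $n=-1$.

There are five families of examples.

**(a)** The even flows have $A=y^n$.

**(b)** The operator $\eta\mathcal Q\partial^n$ commutes with $\mathcal D^r$ and $\partial$. Hence (2.3) with $B=(W\eta\mathcal Q\partial^nW^{-1})_+$ is a flow, by the same argument as for $t_n$. We denote it by $\eta Q_{n+1}$; it has $A=\eta y^n\mathcal Q$, $n\ge0$. These flows are known for unconstrained MR-SKP [9], and $Q_1$ is ordinary supersymmetry.

**(c)** For $\ell\ge0$ and a constant matrix $\alpha$ of the parity of $\ell$, there is a flow
$$\delta L=[\mathcal M,L],\qquad \delta\Phi=\mathcal M(\Phi)-L^\ell(\Phi)\alpha,$$
where $\mathcal M$ is a combination of the operators $L^{\ell-1-j}(\Phi_i)\mathcal D^{-1}(L^j)^*(\Psi_k)$, $0\le j<\ell$. For $\ell\geq1$ these are the superloop flows of [4, Sect. 5], and for $\ell=0$ they are constant rotations of the pairs. They realize all $A\in z_y^\ell\,\mathfrak g$. Scalar $\alpha$ with $\ell=2n-1$ gives the modified odd flow $D_n$ of [2, 3], with $A=-z_y^{2n-1}$.

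**(d)** For $r=1$, put $\delta\Phi=\eta\theta\Phi$ and $\delta\Psi=-\eta\theta\Psi$. This conjugates $L^2$ by $1+\eta\theta$, so it is a local flow, with $A=\eta\theta$.

**(e)** For $r=m=1$ we have $b_1=\Phi\Psi$, $f_1=\Phi\,\mathcal D\Psi$ and $b_2=-\Phi\Psi_x$. Inserting (2.2) in $(P^2)_+=\partial^2+2g_1\mathcal D+2g_2$ gives

$$
\Phi_{t_2}=\Phi_{xx}-2\Phi^2\Psi_x-2\Phi^3\Psi^2,\qquad \Psi_{t_2}=-\Psi_{xx}-2\Psi^2\Phi_x+2\Phi^2\Psi^3. \tag{2.5}
$$

This is the Gerdjikov–Ivanov equation [10], whose appearance in these hierarchies was noted in [11]. It contains no $\mathcal D$. Therefore, with $U=(\Phi,\Psi)$, the variations $\partial_\theta U$ and $\theta\partial_\theta U$ are local flows, and $\theta\,\delta U$ is a flow whenever $\delta U$ is. In particular, $\theta\,\partial U/\partial t_n$ is a local odd flow with $A=\theta y^n$. Likewise $\theta D_{n+1}U$ is a flow with $A=-y^n\theta\partial_\theta$; analogues of the latter occur in [5].

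## 3. Waves and Resonances of the $t_2$ Flow

Write $t=t_2$. For even $X\in E$, let $w_X$ be the operator which sends $e^{yx}\chi$, $\chi\in M$, to $e^{(p-q+y)x+(p^2-q^2)t}\,w_X(y)\chi$, where

$$
w_X(y)=\frac{X}{y-q}-\theta X\theta. \tag{3.1}
$$

For $p=q=0$, the choices $X=1,\ \eta\theta,\ \eta\partial_\theta,\ \theta\partial_\theta$ give $\mathcal D^{-2},\ \eta\theta\mathcal D^{-2},\ \eta\mathcal D^{-1},\ \theta\mathcal D^{-1}$. The general case is obtained by multiplying by exponentials on both sides. Hence $w_X$ is purely pseudo-differential.

Differential operators have polynomial symbols. So if the only finite singularity of a symbol is a simple pole at $y=q$, its residue determines the $(-)$ part of the operator. Taking residues gives $\partial_tw_X=-[w_X,\partial^2]_-$, which has two consequences.

First, $[w_X,\mathcal D^r]$ solves the linearized Lax equation, and its residue at $y=q$ is $Xz_q-z_pX$. Second, the corresponding variation of $(P^2)_+$ is $[w_X,\partial^2]_+$, and

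$$
(\partial_t-\partial^2)\,w_X(\Phi)=[w_X,\partial^2]_+(\Phi)\qquad\text{whenever }\Phi_t=\Phi_{xx}. \tag{3.2}
$$

The $t_2$ flow, linearized at $L=\mathcal D^r$, has three kinds of waves. Let $N=\mathcal A^{m_0|m_1}$, with basis $e_i$.

1. *$\Phi$-waves* are $\Phi_i=e^{px+p^2t}\varphi_i$. The amplitude is the even map $\varphi:N\to M$, $e_i\mapsto\varphi_i$.
2. *$\Psi$-waves* are $\Psi_i=e^{-qx-q^2t}\psi_i$. The amplitude is the odd map $\psi:M\to N$, $\chi\mapsto\sum_ie_i\,\partial_\theta(\psi_i\chi)$.
3. *$v$-waves* are $[w_X,\mathcal D^r]$, where $p=\omega q$, $\omega^r=1$, $\omega\ne1$ and $z_pX=Xz_q$.

The solutions of $z_pX=Xz_q$ form the set $X_0\mathcal K$, where

$$
X_0=\partial_\theta\theta+\omega^{-s}\theta\partial_\theta,\qquad \mathcal K=\{e+\varepsilon\mathcal Q(q):\ e\text{ even},\ \varepsilon\text{ odd}\}. \tag{3.3}
$$

A $v$-wave with $X\ne0$ is nonzero, since $w_X$ does not commute with $(\mathcal D^r)^2=\partial^r$.

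A wave of momentum $k$ has frequency $ck^2$. For the three kinds, $c=1$, $c=-1$ and $c=(\omega+1)/(\omega-1)$. These numbers are distinct, and they are nonzero because $r$ is odd. Each of the $r-1$ values of $\omega$ contributes $1|1$ amplitudes, so the list of waves is complete.

The linear part $G_1$ of a flow commutes with the linearized equation. It therefore preserves each value of $c$. We denote its action on the amplitudes by $A\varphi$, $\tilde A\psi$ and $X\mapsto X'$.

**Proposition 1.** *Each formal superposition $a$ of waves extends to a unique formal solution $C(a)=a+C_2+C_3+\cdots$ of the $t_2$ flow, whose terms are products of the exponentials in $a$ with coefficients rational in the momenta. Every flow $G$ satisfies*

$$
G(C(a))=dC(a)\,G_1a. \tag{3.4}
$$

*In particular, $G_1=0$ implies $G=0$.*

*Proof.* At degree $d\ge2$ one has to divide by $c_0(\sum k_i)^2-\sum c_ik_i^2$. This polynomial is nonzero because $c_0\ne0$. Both sides of (3.4) solve the equation linearized at $C(a)$, and their linear terms agree. The lowest term of their difference is annihilated by one of the same polynomials, so it vanishes. $\square$

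We need three coefficients of $C$. By (3.2), the $\Phi$-component generated by a $v$-wave $X$ and a $\Phi$-wave $\varphi$ of momentum $y$ is

$$
C_2(X,\varphi)=w_X(y)\varphi. \tag{3.5}
$$

For a $\Phi$-wave and a $\Psi$-wave, the operator $\sum\Phi_i\mathcal D^{-1}\Psi_i$ has residue $\varphi\psi$ at $y=q$. Solving $Xz_q-z_pX=\varphi\psi$ gives the second-order term of $L$:

$$
L^{(2)}=[w_{X(\varphi,\psi)},\mathcal D^r],\qquad X(\varphi,\psi)=\frac{z_p\varphi\psi+\varphi\psi z_q}{q^r-p^r}. \tag{3.6}
$$

Now add a second $\Phi$-wave $\varphi'$ of momentum $y$. By (3.2) again, the $\Phi$-component of the cubic term is

$$
C_3(\varphi,\psi,\varphi')=w_{X(\varphi,\psi)}(y)\varphi'+w_{X(\varphi',\psi)}(p)\varphi. \tag{3.7}
$$

We next take residues in $p$ at $p=q$, and put $q=1$. Write $\varphi\psi=c_1\partial_\theta+c_2\theta+\eta_1\partial_\theta\theta+\eta_2\theta\partial_\theta$. Then

$$
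\{z_1,\varphi\psi\}=e+\varepsilon\mathcal Q(1),\qquad e=c_1+c_2,\qquad \varepsilon=\eta_1-\eta_2=\mathrm{str}(\varphi\psi)=\mathrm{str}(\psi\varphi).
$$

With $\mathcal Q=\mathcal Q(y)$, it follows that

$$
\operatorname{res}w_{X(\varphi,\psi)}(y)=-\frac1r\Big(\frac{e+\varepsilon\mathcal Q}{y-1}+2\varepsilon\theta\Big),\qquad \operatorname{res}L^{(2)}=-\frac{2\varepsilon}{r}\,\partial^s. \tag{3.8}
$$

Thus the residue of $L^{(2)}$ is a constant shift of $v_{r-1}$, proportional to $\varepsilon$.

The second term of (3.7) has residue $X(\varphi',\psi)\varphi$. Let $\sigma,\tau\in\mathfrak g$ be the operators $\varphi'\mapsto\varphi'(\psi\varphi)$ and $\varphi'\mapsto\varphi'(\psi z_1\varphi)$. Using $2y\theta=\mathcal D-\mathcal Q$, we obtain $\operatorname{res}C_3=\mathcal R(y)\varphi'$, where

$$
\mathcal R(y)=-\frac{e}{r(y-1)}-\frac{\varepsilon\mathcal Q}{ry(y-1)}-\frac{\varepsilon\mathcal D}{ry}-\frac{y^s\mathcal D\sigma+\tau}{y^r-1}. \tag{3.9}
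$$

Here $\sigma$ is odd, $\tau$ is even, and $\varepsilon=\mathrm{str}\,\sigma$. For $m=1$ we have $\varepsilon=\sigma$.

Sums of pairs $(\varphi,\psi)$ produce *arbitrary* $\sigma$ and $\tau$. To see this, take $\varphi$ with a single nonzero column, equal to $1$ or $\theta$. That column and its image under $z_1$ form a basis of $M$, on which $\psi$ can be prescribed freely.

Finally, take the same residue in the $(\varphi,\psi,\varphi')$ term of (3.4). The result is

$$
[A(y),\mathcal R(y)]=\mathcal R'(y)+(\text{residues coming from }G_2\text{ and }G_3). \tag{3.10}
$$

The operator $\mathcal R'$ has the form (3.9), with the $y$-independent parameters $e',\sigma',\tau'$ of $(A\varphi,\psi)+(\varphi,\tilde A\psi)$. By linearity, (3.10) also holds for sums of pairs. Below, "components" refer to the basis $1,\Gamma,\mathcal D,\mathcal Q$, with coefficients in $\mathfrak g$.

## 4. The Complete Algebra of Flows

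**Proposition 2.** *A flow is uniquely determined by its leading operator. The leading operators that occur are exactly the linear combinations of*

$$
y^n,\qquad y^n\mathcal Q,\qquad z_y^{\,n}\alpha\quad(\alpha\in\mathfrak g),\qquad n\ge0,
$$

*together with $\theta$ when $r=1$, and with $y^n\Gamma$, $n\geq0$, when $r=m=1$. Hence the families (a)–(e) span all flows.*

*Proof.* Existence was shown in Section 2. For the converse we may assume that $A$ has the form (2.4).

*Case $r\ge3$.* Take the residue at $y=q$ of the $(X,\varphi)$ term of (3.4). The momenta $p-q$, $q$ and $p$ are nonzero, so $G_2$ is regular there. By (3.5),

$$
A(p)X-XA(q)=X'\in X_0\mathcal K\qquad\text{for all }X\in X_0\mathcal K. \tag{4.1}
$$

Put $\hat A=X_0^{-1}A(p)X_0$. The choices $X=X_0$ and $X=X_0\varepsilon\mathcal Q$ give

$$
\hat A-A(q)\in\mathcal K,\qquad [A(q),\varepsilon\mathcal Q]\in\mathcal K. \tag{4.2}
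$$

The operator $X_0$ commutes with $\Gamma$ and conjugates $z_p$ to $z_q$. Hence $\hat A=\omega^dA(q)$ in weight $d$, and $\hat A=\omega^{n-s}A(q)$ in weight $n+\frac12$. Choose $\omega$ primitive.

In weight $d$, we have $[\Gamma\alpha_3,\varepsilon\mathcal Q]=2\varepsilon\alpha_3\mathcal D$, so $\alpha_3=0$. The first condition in (4.2) then says that $\alpha_0$ is scalar or $r\mid d$.

In weight $n+\frac12$, we have $[\mathcal D\alpha_1+\mathcal Q\alpha_2,\varepsilon\mathcal Q]=-2q\alpha_2\varepsilon$, so $\alpha_2$ is scalar. The first condition says that $\alpha_1=0$ or $r\mid n-s$. For $n=-1$ this forces $A=0$, because $0<s+1<r$. We have obtained the stated list.

Suppose now that $A=0$. Then $X'=0$ by (4.1). Take the residue at $p=\omega q$ of the $(\varphi,\psi)$ term of (3.4). By (3.6), the residue of $C_2$ is a $v$-wave, and $G_2$ is again regular. Thus

$$z_p\varphi(\tilde A\psi)+\varphi(\tilde A\psi)z_q=0\qquad\text{for all }\varphi.$$

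For a single column $\varphi_i=1$ or $\theta$, the vectors $\varphi_i$ and $z_p\varphi_i$ are independent, so $\tilde A=0$. Hence $G_1=0$, and $G=0$ by Proposition 1.

*Case $r=1$.* The only independent fields are $\Phi$ and $\Psi$, and $C_2$ vanishes on them. No term of $G_3$ is singular at both $p=q$ and $y=q$. Therefore $G_2$ and $G_3$ drop out of the residue of (3.10) at $y=1$, leaving

$$
[A(1),\,e+\varepsilon\mathcal Q+\mathcal D\sigma+\tau]=e'+\varepsilon'\mathcal Q+\mathcal D\sigma'+\tau'. \tag{4.3}
$$

If $A=0$, the $\mathcal D$-component gives $\sigma'=0$. This means $(\tilde A\psi)\varphi=0$ for all $\varphi$, so $\tilde A=0$ and $G=0$.

For $m=1$ the list already contains every operator (2.4). Let $m\ge2$. The right side of (4.3) has no $\Gamma$-component, and its $\mathcal Q$-component is scalar. Taking $\sigma=0$ shows that $[\alpha_3,\tau]=0$ and that $[\alpha_2,\tau]$ is scalar, for all $\tau$. Testing on matrix units shows that $\alpha_3$ and $\alpha_2$ are scalar.

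Next take $\tau=0$ and $\sigma$ off-diagonal. Since $[\Gamma\alpha_3,\mathcal D\sigma]=2\alpha_3\mathcal Q\sigma$, we get $\alpha_3=0$. The remaining operators are those in the list. $\square$

The commutator of two flows is a flow, and its leading operator is minus the commutator of their leading operators. So Proposition 2 also determines the Lie superalgebra of flows. In particular, commuting with $t_2$ implies commuting with every $t_n$.

Call a flow *manifestly supersymmetric* if it can be written through superfields, $\mathcal D$ and $\mathcal D^{-1}$, without explicit $\theta$.

**Proposition 3.** *A nonzero manifestly supersymmetric flow of weight $n-\frac12$ exists if and only if $r$ divides $2n-1$. In weight $r(2k-1)/2$, the only such flows that commute with the constant rotations are the multiples of the modified flow $D_k$.*

*Proof.* The leading operator must be $\mathcal D^{2n-1}\alpha$. By Proposition 2, $\alpha\ne0$ is possible exactly when $r\mid 2n-1$. Invariance under rotations makes $\alpha$ scalar, and the leading operator determines the flow. $\square$

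Thus the modification of [2, 3] is forced, and its set of weights cannot be enlarged.

## 5. Local Flows of the Constrained Hierarchies

**Proposition 4.** *The local flows are spanned by the even flows $\partial/\partial t_n$, the constant rotations, the supersymmetry $Q_1$, and the following:*

1. *for $r=1$, the flow (d) of weight $-1/2$;*
2. *for $r=m=1$, the flow $\theta\partial_\theta U$ and the odd flows $\theta\,\partial U/\partial t_n$, $n\ge1$;*
3. *for $r=3$, $m=1$, the odd flow $S=3Q_2+D_1$ of weight $3/2$, which satisfies $S^2=8\,\partial/\partial t_3$.*

*Proof.* Consider a homogeneous local flow. The only singular contribution to the last term of (3.10) comes from products of $\varphi'$ with the coefficients of $L^{(2)}$. By (3.8), only the undifferentiated lowest component of $v_{r-1}$ contributes, and it has weight $1/2$. Therefore

$$
[A(y),\mathcal R(y)]=\mathcal R'(y)+\varepsilon J(y), \tag{5.1}
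$$

where $J$ is a homogeneous polynomial whose weight is $1/2$ less than that of $A$. Note that the identity component of $\mathcal R'$ vanishes at $y=\infty$. We now go through the list of Proposition 2.

*Integer weight.* Suppose $A=y^d\alpha_0$ with $d>0$ and $\alpha_0$ non-scalar. Then $r\mid d$, so $d\ge r$. Choose $\sigma=0$ and $\tau$ with $[\alpha_0,\tau]\ne0$. The left side of (5.1) equals $-y^d[\alpha_0,\tau]/(y^r-1)$. This does not vanish at infinity, a contradiction.

It remains to treat the term $y^d\Gamma$ for $r=m=1$. In that case (3.9) reduces to $\mathcal R=(2\varepsilon\theta-e-\tau)/(y-1)$, so

$$[y^d\Gamma,\mathcal R]=-\frac{4\varepsilon\theta\,y^d}{y-1}.$$

Its polynomial part is proportional to $\theta(1+y+\dots+y^{d-1})$. The $\theta$-term of $J$ is a multiple of $y^d$. Hence $d=0$.

*Half-integer weight.* The case $n=-1$ is the flow (d). Let $A=y^n(\mathcal D\alpha_1+\mathcal Q\alpha_2)$ with $n\ge0$ and $\alpha_2$ scalar. If $\alpha_1\ne0$, then $n=s+jr$ for some $j\ge0$. For $\tau=0$, formula (3.9) gives

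$$
[A,\mathcal R]=y^n\left(\frac{y^{s+1}(\alpha_1\sigma-\sigma\alpha_1)}{y^r-1}-\frac{2\alpha_1\varepsilon}{r}+\frac{2\alpha_2\varepsilon}{r(y-1)}\right). \tag{5.2}
$$

By (5.1), the polynomial part of (5.2) is a multiple of $y^n$, and it is zero when $\varepsilon=0$. If $\alpha_1=0$ and $\alpha_2\neq0$, this forces $n=0$, which is $Q_1$. Assume from now on that $\alpha_1\ne0$.

Let $m\ge2$. Since $n+s+1\ge r$, we need $\alpha_1\sigma=\sigma\alpha_1$ for all odd $\sigma$ with $\mathrm{str}\,\sigma=0$. Putting $\sigma=\eta\xi$ gives $\alpha_1\xi+\xi\alpha_1=0$ for all even supertraceless $\xi$. Off-diagonal matrix units show that $\alpha_1$ is diagonal. An invertible diagonal supertraceless $\xi$ then gives $\alpha_1=0$, a contradiction.

Let $m=1$. Now $\alpha_1\sigma-\sigma\alpha_1=2\alpha_1\varepsilon$, and the condition becomes

$$
\alpha_1\sum_{i=0}^{j}y^{ir}+\frac{\alpha_2}{r}\sum_{i=0}^{n-1}y^i\equiv0\quad\text{modulo constant multiples of }y^n. \tag{5.3}
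$$

For $r=1$ we have $j=n$, so either $n=0$ or $\alpha_1+\alpha_2=0$. These solutions are spanned by $\mathcal Q$ and the operators $\theta y^{n+1}$.

For $r\ge3$ we have $n\ge s\ge1$. The constant term of (5.3) gives $\alpha_2=-r\alpha_1$. If $n\ge2$, the coefficient of $y$ gives $\alpha_2=0$, a contradiction. So $n=s=1$ and $r=3$, and $A$ is a multiple of $y(3\mathcal Q-\mathcal D)$. This is the leading operator of $S$.

*Locality of $S$.* Let $r=3$, $m=1$. The coefficients of $P$ and of $W\mathcal DW^{-1}=LP^{-1}$ are local. By (2.2), so are $\kappa$ and $\beta_x$. Taking the residue of $L=(W\mathcal DW^{-1})P$ gives

$$
\Phi\Psi=\mathcal Dg_1+g_2+2\kappa g_1+b_2 .
$$

Eliminate $b_2$ by (2.2), and use $b_1^2=\mathcal D(\kappa\mathcal D\kappa)+\kappa\kappa_x$. Modulo $\mathcal D$ applied to local expressions, we find

$$\Phi\Psi\equiv\tfrac32(g_2-\kappa\kappa_x)=-\tfrac32\beta_x .$$

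Consequently

$$
h=2\mathcal D^{-1}(\Phi\Psi)+3\mathcal D\beta \tag{5.4}
$$

is local. On the other hand,

$$
(W\mathcal Q\partial W^{-1})_+=(\mathcal QP)_+-([\mathcal Q,W]\partial W^{-1})_+=(\text{local operator})-(\mathcal D\beta).
$$

The first modified flow [2, 3] is $D_1L=-\{L_-,L\}$, with

$$
D_1\Phi=-L_+(\Phi)-2\Phi\,\mathcal D^{-1}(\Phi\Psi),\qquad D_1\Psi=L_+^*(\Psi)+2\Psi\,\mathcal D^{-1}(\Phi\Psi).
$$

The apparently nonlocal terms of $S\Phi$ and $S\Psi$ therefore combine into $-h\Phi$ and $h\Psi$. The variations $Sv_j$ involve $\mathcal D\beta$ only through its derivatives, which are local. So $S$ is local.

Finally, $S^2$ has leading operator $-y^2(3\mathcal Q-\mathcal D)^2=8y^3$. Proposition 2 gives $S^2=8\,\partial/\partial t_3$. The other listed flows are local by Section 2. $\square$

**Remark.** The modified flows $D_n$ are thus all nonlocal, except for $D_1$ when $r=m=1$. No other choice of odd flows removes the nonlocality while keeping the Manin–Radul algebra. Indeed, the only local flows of half-integer weight above $3/2$ are the multiples of $\theta\,\partial U/\partial t_n$, and these square to zero.

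## 6. The Bosonic Form of $SKP_{1/2,1/2}$ and Its Darboux–Bäcklund Orbit

Call an evolution system *split* if the equations for its bosonic components contain no fermions, and those for its fermionic components are linear in the fermions. The standard example is a bosonic equation with superfield entries, as in the extension of KdV studied in [12].

We allow parity-preserving changes of variables with complex coefficients and no constant term. The change and its inverse may be formal series built from products, $\partial$ and $\partial^{-1}$.

**Proposition 5.** *For $r=m=1$, every even flow has the form $\partial U/\partial t_n=K_n(U)$, where $K_n$ is a polynomial in $U$ and its $x$-derivatives. For every other odd $r$ and $m\geq1$, no change of variables of the above kind makes the $t_2$ flow split.*

*Proof.* Let $r=m=1$ and write $U=u+\theta\chi$. The flow $\partial/\partial t_n$ commutes with $\theta\partial_\theta U$, so $\partial u/\partial t_n=K_n(u)$ does not involve $\chi$. It also commutes with $\partial_\theta U$, so $\partial\chi/\partial t_n=K_n'(u)\chi$. Together these two equations say that $\partial U/\partial t_n=K_n(U)$.

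Conversely, a split system is invariant under rescaling its fermions. Transporting this symmetry back to the original variables gives a flow. Its linear part is the projection on the fermionic components, since this projection commutes with the linear part of the change of variables. Its leading operator is therefore $\frac12(1-\Gamma\Pi)$, where $\Pi\in\mathfrak g$ is the parity matrix. This has a nonzero $\Gamma$-component, which by Proposition 2 requires $r=m=1$. $\square$

For $r=m=1$, the DB transformation of [2] can be rewritten using $\mathcal Dv_0=-2\Phi\Psi$ as

$$
\tilde\Phi=\Phi_x-\Phi^2\Psi,\qquad \tilde\Psi=\Phi^{-1}. \tag{6.1}
$$

It preserves the even flows [2] and contains neither $\mathcal D$ nor $\theta$. It therefore commutes with all the local flows of Proposition 4.

The local odd flows $\theta\,\partial/\partial t_n$ anticommute with one another, like the odd flows of the Jacobian super-KP hierarchy [13]. Their times $\xi_n$ enter any solution through the substitution

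$$
t_n\longmapsto t_n+\xi_n\theta .
$$

In particular, this substitution turns the Wronskian ratios $\Phi_k$ of [2] into solutions of the whole local hierarchy. On the orbit of any seed with invertible $\Phi_k$, (6.1) gives the Volterra lattice

$$\partial_xV_k=V_k(V_{k+1}-V_{k-1}),\qquad V_k=\Phi_k/\Phi_{k-1}.$$

Proposition 5 shows that this reduction to a bosonic system is peculiar to $SKP_{1/2,1/2}$.

Two extensions lie outside the present analysis. One is the bosonic reductions, with $r$ even, where some waves can have zero frequency under $t_2$ and further even flows are needed. The other is the Virasoro and negative-grade symmetries of [4], which involve the times explicitly or the inverse of $L$.
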